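\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cx}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rmax}{\widetilde{\max}}

\begin{document}

\title[Prescribing Ricci curvature]{Prescribing Ricci curvature on holomorphically convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

We extend the existence part of the Calabi conjecture to proper fibrations over a Stein base.

\begin{theorema}\label{main}
Let $(X,\omega)$ be a connected holomorphically convex K\"ahler manifold with Remmert reduction $\pi:X\to Y$. If $\dim Y\geq 2$, assume that $[\omega]$ is algebraic on the fibres\footnote{That is, the restriction of $[\omega]$ to each smooth fibre of $\pi$ is a real linear combination of first Chern classes of holomorphic line bundles on that fibre.}. Then every real $(1,1)$-form $\rho$ in the Bott--Chern class $2\pi c_1(X)$ is the Ricci form of a K\"ahler metric $\omega+i\partial\bar\partial u$ on $X$.
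\end{theorema}

\noindent{\em Remarks:} 1. The assumption on $[\omega]$ holds if $\omega$ is the curvature of a line bundle. It holds for every K\"ahler class if the smooth fibres have $h^{2,0}=0$. In particular, the theorem applies to all K\"ahler classes on all holomorphically convex manifolds of dimension at most three. The singular fibres, the topology of $X$ and the growth of $\rho$ are unrestricted. The condition on $\rho$ says that it is the Ricci form of some volume form, and it is necessary.\newline
2. Every smooth variety which is projective over an affine variety and has torsion canonical bundle therefore carries a Ricci-flat K\"ahler metric. Examples are the elliptic, abelian, K3 and Calabi--Yau fibrations of this kind, over a base of any dimension. Another example is the total space of $K_M$ for any projective manifold $M$ with $-K_M$ semiample.\newline
3. For $\dim Y\geq2$ we prescribe the volume form itself, and local solutions can be approximated by global ones (Theorem \ref{volume}).\newline
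4. One cannot ask for completeness: by \cite{Yau1}, the product of a ball and a torus has no complete Ricci-flat K\"ahler metric. Nor do we claim that the metric inherits symmetries of the data. Two cases remain open here: classes which are not algebraic on the fibres when $\dim Y\geq 2$, and prescribed volume forms when $\dim Y=1$.

\medskip

When $Y$ is a point, Theorem \ref{main} is Yau's theorem \cite{Yau2}. Our model for a non-compact statement without growth conditions is the theorem of Bielawski \cite{B1}, who, extending work of Stenzel \cite{Ste}, prescribed invariant Ricci forms on complexified irreducible symmetric spaces. He also constructed Ricci-flat metrics near the zero section of any canonical bundle over a real-analytic K\"ahler manifold \cite{B2}. Complete Ricci-flat metrics are known when there is a suitable model at infinity. See \cite{TY} for complements of divisors, \cite{BD,Ngh} for symmetric spaces of rank two, \cite{Hein,Lia} for certain fibrations over a curve, and the recent theorem of J. Liu \cite{Liu} for modifications of affine varieties degenerating to a Calabi--Yau cone. Our concern is with arbitrary fibrations whose fibres have positive dimension, although the proof allows the general fibre to be a point.
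\par
We have neither symmetry nor a model at infinity. Instead we show that a solution of a Dirichlet problem can be extended to a larger domain at the cost of an arbitrarily small change. If $\dim Y\geq2$, we control the new solution through its Monge--Amp\`ere energy on the fibres, a quasi-plurisubharmonic function on $Y$. The boundary values are chosen so that the maximum principle along suitable curves in $Y$ gives an almost sharp bound for it. If $\dim Y=1$ there are no such curves. We then use the freedom to multiply the volume form by $e^\gamma$, with $\gamma$ harmonic on $Y$, and force the solution to stay close to the fibrewise Calabi--Yau potential.
\par
Several devices are borrowed. The use of high powers of holomorphic functions to confine level sets goes back to Bishop \cite{Bis}; compare \cite{Niv}. The link between energy and resultants is familiar from \cite{Zh}, and Lemma \ref{random} is a crude form of quantitative transversality \cite{Don}. Fibrewise Calabi--Yau potentials come from \cite{GSVY}, Runge approximation on a labyrinth from \cite{JX}, and the extension by small bumps from Grauert. We use Savin's theorem as in \cite{CS}.

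\section{Holomorphically convex K\"ahler manifolds}

This section fixes notation and prepares the tools. For the complex analysis we refer to \cite{Dem}.
\par
The space $Y$ is normal and Stein, $\pi$ is proper with connected fibres, and $\pi_*\cO_X=\cO_Y$. Put $n=\dim X$, $m=\dim Y$ and $k=n-m$. Until Section \ref{end} we assume $n\geq2$ and $m\geq1$. Let $Y^\circ$ be the set of smooth points of $Y$ over which $\pi$ is a submersion. Its complement is a proper analytic subset. Plurisubharmonic (psh) functions on $X$ are constant on the fibres $X_y$. We identify functions on $Y$ with their pullbacks, and subsets of $Y$ with their preimages when no confusion can arise.
\par
Write $dd^c=i\partial\bar\partial$, $\omega_u=\omega+dd^cu$ and $\Delta_u=\operatorname{tr}_{\omega_u}dd^c$, and fix a smooth positive volume form $\mu$. A smooth function $u$ is {\em admissible} if $\omega_u>0$. It is then a {\em solution}, a {\em subsolution} or a {\em strict subsolution} if $\omega_u^n=\mu$, $\omega_u^n\geq\mu$ or $\omega_u^n>\mu$, respectively. A {\em domain} is a relatively compact open set with smooth boundary, possibly disconnected. Functions on its closure are smooth up to the boundary. We use four known facts.

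\smallskip
(A) {\em If $\underline u$ is a subsolution on the closure of a domain $D$, there is a solution $u$ on $\bar D$ with $u=\underline u$ on $\partial D$} \cite[Theorem 1.1]{GL}. The maximum principle gives $u\geq\underline u$.

\smallskip
(B) {\em Let $u_j$ be admissible functions on an open set, converging locally uniformly to a solution $u$. If $\omega_{u_j}^n\to\mu$ in $C^\infty_{\rm loc}$, then $u_j\to u$ in $C^\infty_{\rm loc}$.} Indeed, on a small ball the implicit function theorem gives $\tilde u_j\to u$ in $C^\infty$ with $\omega_{\tilde u_j}^n=\omega_{u_j}^n$. Savin's small perturbation theorem \cite[Theorem 1.1]{Sav}, for the determinant extended by zero outside the positive cone, shows that $u_j-\tilde u_j\to0$ in $C^{2,\alpha}_{\rm loc}$. Schauder estimates do the rest.

\smallskip
(C) {\em Two solutions satisfy $\Delta_u(u'-u)\geq0$}, by the inequality of arithmetic and geometric means. If $u$ is a solution on $\bar D$ and $\Delta_u\xi=1$, then $u+t\xi$ is a strict subsolution for small $t>0$.

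\smallskip
(D) {\em If $\varphi$ is a smooth psh exhaustion of $X$ with regular value $0$, then an admissible function on $\{\varphi\leq0\}$ extends to an admissible function on $X$.} Extend it to $\{\varphi\leq2\delta\}$ and take its regularised maximum with $A(\varphi-\delta)$ for large $A$. The regularised maximum $\rmax(s,t)$ of width $\delta$ is smooth, convex and non-decreasing, commutes with adding constants, lies between $\max$ and $\max+\delta$, and equals $\max$ when $|s-t|\geq\delta$.

\smallskip
Our first lemma says that a subsolution may be repaired on a set of small volume.

\begin{lemma}\label{small}
Let $K\subset X$ be compact and $\eta>0$. There is $\kappa>0$ such that, for every compact $E\subset K$ with $\mu(E)<\kappa$, some $\psi\in C^\infty(X)$ satisfies $|\psi|\leq\eta$, $\eta\omega+dd^c\psi>0$, and $(\eta\omega+dd^c\psi)^n\geq\mu$ on $E$.
\end{lemma}
\begin{proof}
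Cover $K$ by finitely many coordinate balls $B_i'\Subset B_i$, and take cut-off functions $\chi_i$ supported in $B_i$ and equal to $1$ on $\bar B_i'$. For a constant $M$, choose smooth $f_i>0$ on $\bar B_i$ with $f_i\geq M$ on $E\cap\bar B_i'$ and $\int f_i\leq CM\kappa$. By \cite{CNS} there is a smooth convex $\psi_i$ with $\det D^2\psi_i=f_i$ in $B_i$ and zero boundary values. Alexandrov's maximum principle gives $|\psi_i|\leq C(M\kappa)^{1/2n}$, and convexity gives a similar bound for $d\psi_i$ on the support of $\chi_i$. Hence $\psi=\sum\chi_i\psi_i$ satisfies
$$dd^c\psi\geq\sum\chi_i\,dd^c\psi_i-C(M\kappa)^{1/2n}\omega .$$
By Minkowski's inequality, $\det(\partial_j\bar\partial_l\psi_i)\geq2^{-n}f_i^{1/2}$. Now take $M$ large and then $\kappa$ small.
\end{proof}

The assumption on $[\omega]$ enters only through the next lemma.

\begin{lemma}\label{rational}
Suppose that $[\omega]$ is algebraic on the fibres. Let $U\Subset U'\subset Y^\circ$ be concentric coordinate balls and let $0<\eta<1/2$. On $\pi^{-1}(U)$ there is a K\"ahler form $\omega'$ with $(1-2\eta)\omega\leq\omega'\leq(1-\eta)\omega$, an integer multiple of which is the curvature of a Hermitian holomorphic line bundle.
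\end{lemma}
\begin{proof}
Put $M=\pi^{-1}(U')$. Restriction to any fibre is an isomorphism on cohomology. Let $V\subset H^2(M,\mathbb Q)$ be the smallest subspace whose real span contains $[\omega]$. By assumption the classes in $V$ have type $(1,1)$ on every fibre. The sheaf $R^2\pi_*\cO$ is locally free on $U'$ with fibres $H^2(X_y,\cO)$, because Hodge numbers are constant in K\"ahler families. So $V$ maps to zero in $H^2(M,\cO)=H^0(U',R^2\pi_*\cO)$, and a basis of $V$ is represented by closed real $(1,1)$-forms $\alpha_i$. Take $\omega'=(1-\frac32\eta)\omega+\sum t_i\alpha_i$, with small $t_i$ such that $[\omega']/2\pi$ is rational. A closed real $(1,1)$-form with class in $2\pi H^2(M,\mathbb Z)$ is the curvature of a Hermitian holomorphic line bundle.
\end{proof}

The next three lemmas concern approximation by logarithms of holomorphic sections.

\begin{lemma}\label{peak}
Let $M$ be a complex manifold with a smooth psh exhaustion, and let $\omega'$ be a K\"ahler form, an integer multiple of which is the curvature of a Hermitian line bundle. Let $K\subset M$ be compact and $\epsilon>0$. Then there are an integer $N$, a line bundle $L$ with curvature $N\omega'$, and holomorphic sections $a_1,\dots,a_J$ of $L$ near $K$, such that $-\epsilon<\max_j\frac1N\log|a_j|^2<0$ on $K$.
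\end{lemma}
\begin{proof}
This is the usual peak section argument. Replace $M$ by a sublevel set containing $K$, and let $L_0$ be the given bundle. Near $x\in K$ choose a holomorphic frame $e$ of $L_0$ with $|e(x)|=1$ and $\log|e|^2\leq-c\,d(x,\cdot)^2$, and let $\chi$ be a cut-off function equal to $1$ near $x$. The $L^2$ norm of $\bar\partial(\chi e^p)$ is exponentially small in $p$. By the $L^2$ estimates for $\bar\partial$ \cite[Ch.~VIII, \S6]{Dem}, some holomorphic section $a$ of $L_0^p$ is exponentially close to $\chi e^p$ in $L^2$. The mean value inequality shows that $\frac1p\log|a|^2$ is at most $o(1)$ on $K$ and tends to $0$ at $x$. Finitely many such sections suffice by compactness. Raise them to a common degree and multiply by a constant.
\end{proof}

In particular, a smooth strictly psh function $f$ on a ball is approximated from below, uniformly on compact sets, by functions $\max_j\frac1N\log|a_j|^2$ with $a_j$ holomorphic.

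\begin{lemma}\label{random}
For $i=1,\dots,r$, let $a_{i1},\dots,a_{iJ}$ be holomorphic sections of a Hermitian line bundle near a compact set $K$, with $M_i=\max_j|a_{ij}|>0$. Let $S\subset K$ be a compact subset of a real submanifold of dimension less than $2r$. Put $f_i=\sum_jc_{ij}a_{ij}^p$, where the $c_{ij}$ are independent standard complex Gaussian variables. With probability tending to $1$ as $p\to\infty$,
$$\max_i|f_i|M_i^{-p}\leq p\ \text{ on }K,\qquad \max_i|f_i|M_i^{-p}\geq p^{-4r}\ \text{ on }S.$$
\end{lemma}
\begin{proof}
The event $\sum|c_{ij}|\leq p$ has probability tending to $1$. On it the first bound holds, and $F=\max_i|f_i|M_i^{-p}$ is $Cp^2$-Lipschitz. At a given point, $F\leq2t$ has probability at most $Ct^{2r}$. The set $S$ has a $t/(Cp^2)$-net with at most $C'(p^2/t)^{2r-1}$ points. Thus $\min_SF<t$ has probability at most $C''p^{4r-2}t+o(1)$. Take $t=p^{-4r}$.
\end{proof}

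\begin{lemma}\label{lone}
Let $U\Subset U_1$ be balls in $\cx^m$, let $\Sigma\subset U$ be a compact subset of a smooth real hypersurface, and let $f$ be smooth and psh near $\bar U_1$. For every $\epsilon>0$ there are $\epsilon'>0$ and a finite set $S\subset U_1$ such that every psh function $g$ with $g\leq f+\epsilon'$ on $U_1$ and $g\geq f-\epsilon'$ on $S$ satisfies $\int_U|g-f|+\int_\Sigma|g-f|<\epsilon$.
\end{lemma}
\begin{proof}
Otherwise take counterexamples $g_j$ with $\epsilon'\to0$ and with $S$ increasing to a dense set. A subsequence converges in $L^1_{\rm loc}$ to a psh function $g\leq f$. We have $g\geq\limsup g_j\geq f$ on the dense set, so $g=f$ by upper semicontinuity. For psh functions, convergence in $L^1_{\rm loc}$ implies convergence in $W^{1,1}_{\rm loc}$ \cite[\S4.1]{Hor}. The trace theorem now gives a contradiction.
\end{proof}

Finally we recall the Monge--Amp\`ere energy of the fibres. Let $c_0^{-1}=(k+1)\int_{X_y}\omega^k$. For a K\"ahler form $\omega'\leq\omega$ over an open subset of $Y^\circ$, and a smooth $v$ with $\omega'_v=\omega'+dd^cv\geq0$, put
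$$\cE'(v)(y)=c_0\sum_{j=0}^k\int_{X_y}v\,(\omega'_v)^j\wedge(\omega')^{k-j}.$$
We write $\cE$ when $\omega'=\omega$. Integration by parts on the fibres shows that $\cE'$ is non-decreasing in $v$, and $\cE(v+t)=\cE(v)+t$ for constants $t$. Since $dd^c$ commutes with integration over the fibres,
\begin{equation}\label{ddE}
dd^c\cE'(v)=c_0\,\pi_*\bigl((\omega'_v)^{k+1}-(\omega')^{k+1}\bigr).
\end{equation}
Comparing the integrands term by term gives
\begin{equation}\label{compE}
\cE(v)\leq\cE'(v)\leq0\ \text{ if }v\leq0,\qquad c_0\int_{X_y}v\,\omega^k\leq\cE(v)(y)\ \text{ if }v\geq0 .
\end{equation}

\section{Monge-Amp\`ere equation over a base of dimension at least two}

In this section $m\geq2$ and $[\omega]$ is algebraic on the fibres. We prove the following extension property.

\begin{theorem}\label{runge}
Let $K\subset K'$ be compact subsets of $X$, with $K$ convex with respect to $\cO(X)$. Every solution defined near $K$ is the uniform limit on $K$ of solutions defined near $K'$.
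\end{theorem}

The main step is to cross a small bump lying over $Y^\circ$.

\begin{proposition}\label{bump}
Let $U_0\Subset U\Subset U_1\Subset U_2\Subset Y^\circ$ be concentric balls in a chart. Let $\varphi'\leq\varphi$ be smooth psh exhaustions of $X$ which have $0$ as a regular value and agree outside $\pi^{-1}(U_0)$. Assume that $\varphi$ is strictly psh as a function on $U_2$. Put $D=\{\varphi<0\}$ and $D'=\{\varphi'<0\}$. Then every solution $u$ on $\bar D$ is the limit, uniformly on compact subsets of $D$, of solutions on $\bar D'$.
\end{proposition}

\begin{proof}
Let $w$ be a strict subsolution on $\bar D$. We shall find, for all small $\eta>0$, a solution $u'$ on $\bar D'$ such that
\begin{equation}\label{goal}
u'\geq w-\eta\ \text{ on }\bar D,\qquad \int_{\partial D}(u'-w)_+\leq C\eta ,
\end{equation}
with $C$ independent of $\eta$. This suffices: by (C) we can take $w$ as close to $u$ as we wish, and on a compact subset of $D$ the $\Delta_u$-subharmonic function $u'-u$ is at most a constant times $\int_{\partial D}(u'-u)_+$.
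\par
Extend $w$ by (D) and replace $\omega$ by $\omega_w$. Thus $w=0$, and $(1-\eta)^n\omega^n\geq\mu$ on $\bar D$ for small $\eta$. Below, constants $C$ do not depend on $\eta$ or on later choices. Local objects are defined near $\bar U_1$ or its preimage, and inequalities between them hold there unless stated otherwise.

\smallskip
{\em Step 1: the parameters.} Subtracting a small multiple of a cut-off function from $\varphi$, we obtain a strictly psh function $r\leq\varphi$ near $\bar U_1$ with $r=\varphi$ on $\bar U_0$ and $r\leq\varphi-c$ on $\partial U$, where $c>0$. Fix $A>0$ with
\begin{equation}\label{A}
c_0\,\pi_*\omega^{k+1}\leq\tfrac12A\,dd^cr .
\end{equation}
Given $\eta$, take $\omega'$ from Lemma \ref{rational}, and choose a smooth function $e$ on the base with $dd^ce=c_0\pi_*(\omega')^{k+1}$. Let $\kappa$ be given by Lemma \ref{small} for $\bar D'$ and $\eta/2$. Choose a regular value $\delta\in(0,\eta)$ of $\varphi$ with $\mu(\{0\leq\varphi\leq3\delta\})<\kappa/2$, and put
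$$\Psi=A(r-2\delta).$$
By \eqref{A}, $\Psi-e$ is strictly psh. Let $0<\epsilon<\min(\eta\delta/8,A\delta/4)$; one more condition on $\epsilon$ is imposed in Step 3. Let $\Sigma$ be the subset $\{\varphi=0\}\cap\bar U_0$ of the base. Choose $\epsilon'\leq\epsilon$ and $S$ for which Lemma \ref{lone} holds with both $f=e$ and $f=\Psi-e$.

\smallskip
{\em Step 2: $k+1$ sections and $m-1$ functions.} We claim that there are a line bundle $L$ with curvature $N\omega'$, holomorphic sections $s=(s_0,\dots,s_k)$ of $L$, and a holomorphic map $h^0$ from the base to $\cx^{m-1}$, such that $v=\frac1N\log|s|^2$ has these properties:
\begin{itemize}
\item[(a)] $v<0$, and $v\geq-\epsilon'$ on the fibres over $S$;
\item[(b)] $|h^0|<1/2$ on $\{\varphi\leq0\}$;
\item[(c)] at each point of $\{\varphi=\delta\}$, either $|h^0|>4$ or $v\geq-\epsilon'$.
\end{itemize}
By Lemma \ref{peak}, choose sections $a_j$ for $\omega'$ and $\epsilon'/2$. Choose also holomorphic functions $b_j$ on the base with $\max|b_j|<1$ on $\{\varphi\leq0\}$ and $\max|b_j|>1$ on $\{\varphi=\delta\}$. Let the $s_i$ be random combinations of the $a_j^p$, and the components of $h^0$ random combinations of the $b_j^p$. We apply Lemma \ref{random} twice. The hypersurface $\{\varphi=\delta\}\subset X$ has real dimension $2n-1$, and there are $(k+1)+(m-1)=n$ random sections and functions. The fibres over $S$ have real dimension $2k$, and there are $k+1$ random sections. The factors $p$ and $p^{-4n}$ are negligible on the scale $\frac1p\log$. So (a)--(c) hold for large $p$ with positive probability.
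\par
The functions
$$v_T=\tfrac1N\log\Bigl(|s|^2+T^{-1}\sum|a_j^p|^2\Bigr)$$
are smooth, satisfy $\omega'+dd^cv_T\geq0$, decrease to $v$, and are negative for large $T$. By \eqref{ddE} the functions $\Gamma_T=e+\cE'(v_T)$ are psh. They decrease to a psh function $\Gamma$ with $\Gamma\leq e$, and $\Gamma\geq e-\epsilon'$ on $S$.
\par
Away from $\{s=0\}$, the form $\omega'+dd^cv$ is a multiple of the pullback of the Fubini--Study form of $\mathbb P^k$, so its $(k+1)$-st power vanishes. By \eqref{ddE}, $\Gamma$ is therefore {\em pluriharmonic} outside the proper analytic subset $\pi(\{s=0\})$. By the support theorem for closed positive currents \cite[Ch.~III, \S2]{Dem} and the Lelong--Poincar\'e formula,
$$\Gamma=\log|R_0|^2+\sum_{i=1}^l\lambda_i\log|R_i|^2,$$
where $\lambda_i>0$, the $R_i$ are holomorphic, $R_0$ has no zeros, and $|R_i|\leq1$ for $i\geq1$. Replace the $\lambda_i$ by slightly smaller positive rationals. By Dini's theorem for upper semicontinuous functions, we obtain $\ell_1=\frac1P\log|R|^2$, with $R$ holomorphic and $P$ an integer, such that
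\begin{equation}\label{ell1}
\Gamma\leq\ell_1\leq e+\epsilon' .
\end{equation}

\smallskip
{\em Step 3: the curves.} Lemmas \ref{peak} and \ref{random} give $\ell_2=\frac1P\log|B|^2$, with $B$ holomorphic, such that $\ell_2\leq\Psi-e$ everywhere and $\ell_2\geq\Psi-e-\epsilon'$ on $S$. By taking powers we may use the same $P$ for $\ell_1$ and $\ell_2$. Put $H=RB$ and $\ell=\ell_1+\ell_2=\frac1P\log|H|^2$. By Lemma \ref{lone},
\begin{gather}
e+\ell_2\leq\Psi,\qquad \ell\leq\Psi+\epsilon,\label{upper}\\
\int_U|\ell-\Psi|\leq2\epsilon,\qquad\int_\Sigma\bigl(|e+\ell_2-\Psi|+|\ell-\Psi|\bigr)\leq3\epsilon.\label{integrals}
\end{gather}
In particular $|H|<1$ on $\{\varphi\leq\delta\}$. For a large integer $d$, define
$$h=h^0+(H^d,0,\dots,0),\qquad Z=\{y\in\bar U:|h(y)|\leq1\}.$$
If $h$ is constant, add to it a small non-constant linear map. For large $d$ we have $|h-h^0|<1/2$ on $\{\varphi\leq\delta\}$. Hence $Z\supset\bar D\cap\bar U$, and at each point of $\{\varphi=\delta\}$ either $|h|>3$ or $v\geq-\epsilon$. On $Z$, the quantity $|H|^d$ is bounded independently of $d$. So, for large $d$,
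\begin{equation}\label{onZ}
\ell\leq\epsilon\quad\text{on }Z .
\end{equation}
On $Z\cap U_0\cap\{\varphi\geq3\delta\}$ this gives $\Psi-\ell\geq A\delta/2$. By \eqref{integrals}, the preimage of this set has volume at most $C\epsilon/\delta$. We require $\epsilon$ to be so small that this is less than $\kappa/2$.
\par
By \eqref{ell1} and \eqref{onZ}, $\Gamma+\ell_2\leq\epsilon$ on $Z$. Using Dini's theorem again, fix $T$ with $v_T<0$ and
\begin{equation}\label{GT}
\Gamma_T+\ell_2\leq2\epsilon\quad\text{on }Z .
\end{equation}

\smallskip
{\em Step 4: the subsolution.} Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,1]$ and $\chi'>0$ on $(1,\infty)$. Put
$$\tilde V=v_T+\eta(\varphi-\delta/2)+\Lambda\chi(|h|^2).$$
On $\{\varphi\leq0\}$ we have $\tilde V\leq-\eta\delta/2$. For large $\Lambda$, Step 3 gives $\tilde V>\eta\delta/4$ on $\{\varphi=\delta\}$. Over $\bar U$, define $V=\rmax(0,\tilde V)$, of width $\eta\delta/4$, where $\varphi\leq\delta$, and $V=\tilde V$ where $\varphi\geq\delta$. This function is smooth and vanishes on $\bar D$. Since $\bar D'\setminus\bar D$ lies over $U_0$, it extends by zero to $\bar D'$. As $\omega-\omega'\geq\eta\omega$, we have on $\bar D'$
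$$\omega_V\geq\eta\omega,\qquad\text{and}\qquad\omega_V\geq\eta\omega+\Lambda\,dd^c\chi(|h|^2)\ \text{ where }\varphi\geq\delta .$$
Let $E$ be the compact set of points of $\bar D'$ at which either $0\leq\varphi\leq\delta$, or $\varphi\geq\delta$ and $\bigl(\frac\eta2\omega+\Lambda dd^c\chi(|h|^2)\bigr)^n\leq\mu$. As $\Lambda\to\infty$, the second part of $E$ decreases to a set lying over $Z\cup\{dh=0\}$. By the choice of $\delta$ and Step 3, $\mu(E)<\kappa$ for large $\Lambda$.
\par
Take $\psi$ from Lemma \ref{small} and put $W=V+\psi$. Then
$$\omega_W=\bigl(\omega_V-\tfrac\eta2\omega\bigr)+\bigl(\tfrac\eta2\omega+dd^c\psi\bigr)$$
is a sum of two positive forms. The $n$-th power of the second is at least $\mu$ on $E$, and that of the first is at least $\mu$ on the rest of $\bar D'$. So $W$ is a subsolution. Let $u'\geq W$ be the solution given by (A). It satisfies the first inequality in \eqref{goal}.

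\smallskip
{\em Step 5: the upper bound.} Put $I=\int_{\partial D}(u')_+$. The part of $\partial D$ which does not lie over $U_0$ belongs to $\partial D'$, so $u'\leq\eta$ there. We have $\operatorname{tr}_\omega dd^cu'\geq-n$, and the Poisson kernel of $D$ is bounded away from the diagonal. Hence
$$u'\leq Ac\,t\quad\text{on }\bar D\cap\pi^{-1}(\partial U),\qquad\text{where }t=C(1+I).$$
On $\bar U\cap\bar D'$, viewed in the base, consider
$$\Phi=\cE(u')+e+\ell_2+t\ell+(k+1)A\eta\,r .$$
It is upper semicontinuous. It is psh in $U\cap D'$, because \eqref{ddE}, \eqref{A} and $\omega'\geq(1-2\eta)\omega$ give
$$dd^c(\cE(u')+e)\geq-c_0\pi_*\bigl(\omega^{k+1}-(\omega')^{k+1}\bigr)\geq-(k+1)A\eta\,dd^cr .$$
We claim that $\Phi\leq C\eta(1+t)$ at every point $y\in Z$ of the boundary of $U\cap D'$. There are three cases.
\begin{itemize}
\item If $y\in\partial D'$ and $\varphi(y)\geq\delta$, then $u'=W\leq v_T+C\eta$ on $X_y$. By \eqref{compE}, $\cE(u')+e\leq\Gamma_T+C\eta$ at $y$. Now use \eqref{onZ} and \eqref{GT}.
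\item If $y\in\partial D'$ and $\varphi(y)\leq\delta$, then $u'=W\leq C\eta$ on $X_y$. Both $e+\ell_2$ and $\ell$ are negative at $y$, by \eqref{upper}.
\item If $y\in\partial U$, then $y\in\bar D$ and $r(y)\leq-c$. So $\cE(u')\leq Ac\,t$ at $y$, while \eqref{upper} gives $e+\ell_2\leq0$ and $\ell\leq-Ac$.
\end{itemize}
The map $h$ has $m-1$ components, so its level sets have positive dimension at every point. The maximum principle on these analytic sets shows that $\Phi\leq C\eta(1+t)$ on all of $Z\cap\bar D'$, and in particular on $\Sigma$. Since $|\Psi|\leq C\eta$ on $\Sigma$, \eqref{integrals} yields
$$\int_\Sigma\cE(u')_+\leq C\eta(1+t).$$
Apply the second inequality of \eqref{compE} to $u'+\eta$, which is non-negative on $\bar D$. We obtain $I\leq C\eta(1+t)\leq C'\eta(1+I)$. For small $\eta$ this gives $I\leq2C'\eta$, and \eqref{goal} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{runge}]
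We first absorb the singular fibres into a thin neighbourhood of a hypersurface, and then exhaust the rest by bumps.
\par
Let $u$ be the given solution. Since $K$ is holomorphically convex, there is a smooth psh exhaustion $\tau$ of $X$, strictly psh on $Y^\circ$, such that $\tau<0$ on $K$ and $u$ is defined near $\{\tau\leq a\}$ for some regular value $a>0$. Choose $b>a$ with $K'\subset\{\tau<b\}$. Choose $g\in\cO(Y)$, not identically zero, which vanishes on $Y\setminus Y^\circ$ and has $|g|\leq1$ on $\{\tau\leq b+1\}$. For large $T$ put
$$\varphi_0=\rmax\bigl(\log|g|^2+T\tau,\ \tau-b\bigr),\qquad\varphi_1=\tau-b,$$
with width $1/4$. These are smooth psh exhaustions, strictly psh on $Y^\circ$. They satisfy $\varphi_1\leq\varphi_0$ and agree near $\{g=0\}$. For any regular value $c\in(\frac12,1)$ of $\varphi_0$, the domain $D_0=\{\varphi_0<c\}$ satisfies
$$\{\tau\leq0\}\subset D_0\subset\{\log|g|^2+T\tau<1\}\cap\{\tau<b+1\}.$$
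\par
We claim that for large $T$, independently of $c$, some solution on $\bar D_0$ is as close to $u$ on $K$ as we wish. Let $w$ be a strict subsolution on $\{\tau\leq a\}$ close to $u$, extended by (D), and let $\eta>0$ be small. The volume of $E=\bar D_0\cap\{\tau\geq a\}$ tends to $0$ as $T\to\infty$. So Lemma \ref{small}, applied to $\omega_w$, gives $\psi$ with $|\psi|\leq\eta$ such that $w+\psi$ is a subsolution on $\bar D_0$. Let $u'\geq w-\eta$ be the corresponding solution.
\par
Compare $u'$ with a fixed function $\xi$ satisfying $\operatorname{tr}_\omega dd^c\xi\geq n$ on $\{\tau\leq b+1\}$. This shows that $u'-u\leq C$ on $\bar D_0\cap\{\tau\leq a\}$, with $C>0$ independent of $T$ and $c$. On $\bar D_0\cap\{\tau=a\}$ we have $\log|g|^2\leq1-Ta$. By (C) and the maximum principle,
$$u'-u+\frac{C}{Ta-1}\log|g|^2\leq\eta+\sup_{\{\tau\leq a\}}|w-u|\quad\text{on }D_0\cap\{\tau<a\}.$$
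Thus $(u'-u)_+$ is small in $L^1(\{\tau<0\})$. Being $\Delta_u$-subharmonic, it is uniformly small on $K$. This proves the claim, and we fix $T$.
\par
Put $\varphi_s=(1-s)\varphi_0+s\varphi_1$. The set $\operatorname{supp}(\varphi_0-\varphi_1)\cap\{\tau\leq b+1\}$ is compact in $Y^\circ$. Choose finitely many functions $\zeta_i\geq0$, each supported in a ball $U_0$ as in Proposition \ref{bump}, whose sum is at most $1$ everywhere and equals $1$ on this set. Subdivide $[0,1]$ finely. For consecutive points $s<s'$ of the subdivision, the functions
$$\varphi_s-\sum_{i\leq l}\zeta_i\,(\varphi_s-\varphi_{s'}),\qquad l=0,1,\dots,$$
are psh exhaustions, strictly psh on $Y^\circ$. They decrease with $l$, and the last one has the same sublevel sets below $1$ as $\varphi_{s'}$. By Sard's theorem, choose $c\in(\frac12,1)$ regular for all of these finitely many functions. Their sublevel sets at height $c$ form a chain from $D_0$ to $\{\tau<b+c\}$, and Proposition \ref{bump} applies to each link.
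\end{proof}

\section{Monge-Amp\`ere equation over a curve}

Now let $m=1$, with no condition on $[\omega]$. Then $Y$ is an open Riemann surface and $Y\setminus Y^\circ$ is the discrete set of critical values. A compact set in $Y$ is {\em Runge} if its complement has no relatively compact component. Harmonic functions near such a set are uniform limits on it of harmonic functions on $Y$ \cite{Mal}.
\par
By Yau's theorem on the fibres and the implicit function theorem, there are an area form $\nu$ on $Y^\circ$ and a smooth function $\sigma$ on $\pi^{-1}(Y^\circ)$ such that $\omega_\sigma$ is positive on the fibres and
$$n\,\omega_\sigma^k\wedge\nu=\mu .$$
Fibre averages are taken with respect to $\omega_\sigma^k$, and $\Delta_F$ denotes the Laplacian $\operatorname{tr}_{\omega_\sigma}dd^c$ of the fibres. For functions on the base put $\Delta b=dd^cb/\nu$ and $|\nabla b|^2=i\partial b\wedge\bar\partial b/\nu$. For functions on $X$ put $\MA(v)=\omega_v^n/\mu$ and $F(v)=n\,\omega_v^k\wedge\nu/\mu$. Then $F(\sigma)=1$, the linearisation of $F$ at $\sigma$ is $\Delta_F$, and
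\begin{equation}\label{base}
\MA(v+b)=\MA(v)+F(v)\Delta b .
\end{equation}
\par
By a {\em stage} we mean a triple $(G,\gamma,u)$ of the following kind. The set $G\subset Y$ is a domain with Runge closure and $\partial G\subset Y^\circ$. The function $\gamma$ is harmonic near $\bar G$. The function $u$ is admissible on $\pi^{-1}(\bar G)$ with $\MA(u)=e^\gamma$, and $u-\sigma$ is constant on each fibre over $\partial G$.

\begin{theorem}\label{curve}
Let $(G,\gamma_0,u)$ be a stage, and let $G'\Supset G$ be a domain with Runge closure such that $\bar G'\setminus G\subset Y^\circ$. Then there are stages $(G',\gamma,u')$ with $\sup_{\bar G}|\gamma-\gamma_0|$ and $\sup_{\pi^{-1}(\bar G)}|u'-u|$ arbitrarily small.
\end{theorem}

\begin{proof}
We make $e^\gamma$ very large on most of $G'\setminus G$. We have no control of it on the remaining small set, so the barriers must be adapted to $\gamma$.
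\par
Fix a domain $G_-\Subset G$ containing the critical values that lie in $G$, and put $A=\bar G'\setminus G_-$. This is a compact subset of $Y^\circ$. For a bounded function $r$ on $A$, extended by zero, let $\cG r$ solve $-dd^c\cG r=r\nu$ in $G'$ with zero boundary values, and put $\|r\|=\sup\cG|r|$. For a function on $\pi^{-1}(A)$ we first take the supremum of its modulus on each fibre. If $r$ stays bounded while the area of its support tends to $0$, then $\|r\|\to0$.
\par
There are three parameters $\eta$, $\delta$ and $Q$, chosen in this order. Constants $C$ are independent of all three, while $C_\eta$ may depend on $\eta$. By $o(1)$ we mean a quantity which, for fixed $\eta$, becomes arbitrarily small when we take first $\delta$ small and then $Q$ large.

\smallskip
{\em Step 1: an approximate solution.} Let $x$ be a smooth defining function with $G=\{x<0\}$, bounded below by a positive constant outside a neighbourhood of $\bar G$. For small $\delta$, the set $\{x\leq\delta\}$ is Runge. So is its union with finitely many disjoint closed discs in its complement. Therefore we can choose $\gamma$ harmonic on $Y$ such that
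$$|\gamma-\gamma_0|<\delta\ \text{ on }\{x\leq\delta\},$$
and such that $q=e^\gamma$ is at least $Q$ on $G'\cap\{x>\delta\}$ outside a set of area $1/Q$.
\par
Extend $u$ smoothly across $\partial G$. Let $b_0\in C^\infty(Y)$ agree near $\partial G$ with the fibre average of $u-\sigma$. By the boundary condition, $u=\sigma+b_0+x\phi_1$ near $\partial G$, where $\phi_1$ is smooth with zero fibre averages. Let $\zeta$ be a smooth function equal to $1$ near $(-\infty,-1]$ and to $0$ near $[0,\infty)$. Define $u_\delta=u$ on $\{x\leq-\delta\}$ and
$$u_\delta=\sigma+b_0+x\,\zeta(x/\delta)\,\phi_1\quad\text{on }\{x\geq-\delta\}.$$
On the collar $\{-\delta\leq x\leq0\}$, we have $F(u_\delta)=1+O(\delta)$ and
$$\MA(u_\delta)=S_1\phi_1+O(1),\qquad S_1=\delta^{-1}\zeta_1(x/\delta)\,|\nabla x|^2,\qquad\zeta_1(t)=(t\zeta(t))''.$$
Outside $G$, write $\MA(u_\delta)=\MA(\sigma+b_0)=\bar c+\phi_2$, where $\bar c$ is the fibre average. Extend $\phi_1$ and $\phi_2$ to smooth functions on $\pi^{-1}(\bar G')$, independent of the parameters, which have zero fibre averages and vanish over a neighbourhood of $\bar G_-$.
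\par
Let $0\leq S_2\leq1$ be a smooth function on the base, equal to $0$ near $\bar G$ and to $1$ on $\{x\geq\delta\}$. Put $q'=S_2q$, and solve $\Delta b=S_2(q-\bar c)$ near $\bar G'$. The function $b$ is harmonic near $\bar G$. After subtracting a harmonic function we may assume $|b|<\delta$ on $\bar G$. By \eqref{base}, the function $\hat u=u_\delta+b$ satisfies over $A$
\begin{equation}\label{first}
\MA(\hat u)-q=S_1\phi_1+S_2\phi_2+r_0,\qquad|r_0|\leq C\delta+C\,\mathbf 1_{\{|x|\leq\delta\}} .
\end{equation}
Here $\|r_0\|=o(1)$. Also $\|S_i\|\leq C$, since single layer potentials of the curves $\{x=\text{const}\}$ are uniformly bounded. It remains to remove the two terms $S_i\phi_i$.

\smallskip
{\em Step 2: functions on the fibres.} We claim that there are $\lambda>0$, an integer $p$, and smooth functions $\xi_{i,0}$ vanishing near $\pi^{-1}(\bar G_-)$, all depending only on $\eta$, such that the functions $\xi_{i,j}=(1+\lambda^{-1}\Delta_F)^j\xi_{i,0}$ satisfy
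\begin{equation}\label{xi}
|\phi_i-\xi_{i,0}|\leq\eta,\qquad|\xi_{i,p}|\leq\eta\qquad(i=1,2).
\end{equation}
For $y_0\in A$, truncate the eigenfunction expansion of $\phi_i$ on $X_{y_0}$ at a large level which is not an eigenvalue of $-\Delta_F$. The spectral projection depends smoothly on $y$ near $y_0$. Patching with a partition of unity on $A$ gives $\xi_{i,0}$ within $\eta$ of $\phi_i$, with spectrum in a fixed interval $[\lambda_0,\lambda]$. We have $\lambda_0>0$ because the fibres are connected and the averages vanish. On this spectral subspace, $1+\lambda^{-1}\Delta_F$ has $L^2$ norm at most $1-\lambda_0/\lambda<1$, and the $L^2$ and supremum norms are uniformly equivalent. So \eqref{xi} holds for large $p$.

\smallskip
{\em Step 3: functions on the base.} Put $S_{i,0}=S_i$. For $j=1,\dots,p$ define $f_{i,j}$ and $S_{i,j}$ by
$$(-\Delta+\lambda q')f_{i,j}=S_{i,j-1}\ \text{ in }G',\qquad f_{i,j}=0\ \text{ on }\partial G',\qquad S_{i,j}=\lambda q'f_{i,j}.$$
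Over $G_-$ the equation means that $f_{i,j}$ is harmonic. Let $f$ and $|\nabla f|$ denote the maxima over $i,j$ of $|f_{i,j}|$ and $|\nabla f_{i,j}|$. We claim that
\begin{equation}\label{fbounds}
\|S_{i,j}\|\leq C,\qquad\sup f=o(1),\qquad\bigl\||\nabla f|+|\nabla f|^2\bigr\|=o(1).
\end{equation}
By the maximum principle, it is enough to prove the first two bounds with $S_i$ replaced by $|S_i|$. Then $f_{i,j}\geq0$ and $\cG S_{i,j}=\cG S_{i,j-1}-f_{i,j}$, which gives the first bound. The maximum principle also gives $\sup f_{i,j+1}\leq\sup f_{i,j}$. So we need only estimate $f_{i,1}$.
\par
Fix $\delta$ and let $Q\to\infty$. We have $0\leq f_{i,1}\leq\cG|S_i|$ and $\|\lambda q'f_{i,1}\|\leq C$. Hence $f_{i,1}\to0$ in $L^1(G'\cap\{x>\delta\})$. Since $\Delta f_{i,1}\geq-|S_i|$ and $\cG|S_i|$ vanishes on $\partial G'$, the mean value inequality shows that $f_{i,1}\to0$ uniformly on $\bar G'\cap\{x\geq2\delta\}$. On $\{x<2\delta\}$, the function $f_{i,1}$ is bounded by its boundary maximum plus the Green potential of $|S_i|$ for this domain. That potential is $O(\delta)$, because there $|S_i|\leq C/\delta$ and $S_i$ is supported within distance $C\delta$ of the boundary. This proves the second bound.
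\par
Finally $\Delta f_{i,j}=S_{i,j}-S_{i,j-1}$, so $\|\Delta f_{i,j}\|\leq C$. The identity $2|\nabla f_{i,j}|^2=\Delta(f_{i,j}^2)-2f_{i,j}\Delta f_{i,j}$ gives $\bigl\||\nabla f_{i,j}|^2\bigr\|\leq C\sup f$. The Cauchy--Schwarz inequality completes the proof of \eqref{fbounds}.

\smallskip
{\em Step 4: the correction.} Put
$$\theta=\sum_{i=1}^2\sum_{j=1}^pf_{i,j}\,\xi_{i,j-1},\qquad v=\hat u+\theta .$$
The definitions were made so that the following sum telescopes:
\begin{equation}\label{telescope}
\sum_{i,j}(\Delta f_{i,j})\,\xi_{i,j-1}+q'\Delta_F\theta=\sum_i\bigl(S_{i,p}\,\xi_{i,p}-S_i\,\xi_{i,0}\bigr).
\end{equation}
Over $A$, the form $\omega_v$ is uniformly positive on the fibres. In local coordinates adapted to $\pi$, write $\MA(v)=F(v)H(v)$, where $H(v)\nu$ is the Schur complement of the fibre block of $\omega_v$. The fibre and mixed entries of $\omega_{\hat u}$ are bounded, and $H(\hat u)=q'+O(1+|S_1|)$. With implied constants depending only on $\eta$, we have
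\begin{align*}
H(v)&=H(\hat u)+\textstyle\sum(\Delta f_{i,j})\,\xi_{i,j-1}+O(f+|\nabla f|+|\nabla f|^2),\\
F(v)&=F(\hat u)+O(f),\\
F(v)&=1+\Delta_F\theta+O(f^2)\quad\text{on the support of }q'.
\end{align*}
Moreover $F(\hat u)=1+O(\delta)$ wherever some $\Delta f_{i,j}\neq0$. Thus $\MA(v)-\MA(\hat u)$ differs from the left-hand side of \eqref{telescope} by at most
$$C_\eta\Bigl(f(1+|S_1|)+q'f^2+(f+\delta)\sum|\Delta f_{i,j}|+|\nabla f|+|\nabla f|^2\Bigr).$$
By \eqref{fbounds}, this expression has norm $o(1)$. Together with \eqref{first}, \eqref{xi} and \eqref{telescope}, we obtain
\begin{equation}\label{error}
\|\MA(v)-q\|\leq C\eta+o(1).
\end{equation}
Over $G_-$ we have $\omega_v=\omega_u$, and so $|\MA(v)-q|\leq C\delta$.

\smallskip
{\em Step 5: the barriers.} Fix a smooth function $\xi$, compactly supported in $\pi^{-1}(G)$, with $\Delta_u\xi\geq1$ over $\bar G_-$. On its support, $\omega_v$ is uniformly bounded for small $\delta$, since the $f_{i,j}$ are small and harmonic near it. So \eqref{error} also holds for $v\pm\sqrt\delta\,\xi$. Over $A$, the functions $F(v\pm\sqrt\delta\,\xi)$ have a fixed positive lower bound.
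\par
Choose a smooth $R\geq0$ on $\bar G'$, supported in $Y^\circ$, such that
$$F(v\pm\sqrt\delta\,\xi)\,R>\bigl|\MA(v\pm\sqrt\delta\,\xi)-q\bigr|\ \text{ over }A,\qquad\sup\cG R\leq C\eta+o(1).$$
Define
$$v^-=v+\sqrt\delta\,\xi-\cG R,\qquad v^+=v-\sqrt\delta\,\xi+\cG R .$$
By \eqref{base}, $\MA(v^-)>q>\MA(v^+)$ over $A$. There $\omega_{v^-}>0$, since it is positive on the fibres and has positive determinant. Over $G_-$ we have
$$\omega_{v^-}\geq\omega_u+\sqrt\delta\,dd^c\xi,\qquad\omega_{v^+}\leq\omega_u-\sqrt\delta\,dd^c\xi .$$
For small $\delta$ the two right-hand sides are positive, and their volume forms are respectively larger and smaller than $q\mu$.
\par
Hence $v^-$ is a subsolution for the volume form $q\mu$ on $\pi^{-1}(\bar G')$. Let $u'\geq v^-$ be the solution given by (A). Over $\partial G'$ we have $u'=v^-=v^+=\sigma+b_0+b$, so $(G',\gamma,u')$ is a stage. At an interior maximum of $u'-v^+$ we would have $0<\omega_{u'}\leq\omega_{v^+}$, which the inequalities above exclude. So $v^-\leq u'\leq v^+$, and $|u'-u|\leq C\eta+o(1)$ over $\bar G$.
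\end{proof}

\section{Proof of the Main Theorem}\label{end}

We begin with the stronger statement available when the base has dimension at least two.

\begin{theorem}\label{volume}
Let $(X,\omega)$ be as in Theorem \ref{main}, with $\dim Y\geq2$. Every smooth positive volume form $\mu$ on $X$ equals $\omega_u^n$ for some admissible $u\in C^\infty(X)$. Moreover, every solution defined near a compact $\cO(X)$-convex set $K$ is the limit of global solutions, in the $C^\infty$ topology on a neighbourhood of $K$.
\end{theorem}
\begin{proof}
Let $u_0$ be a solution near $K$. Choose an exhaustion of $X$ by compact $\cO(X)$-convex sets $K_{-1},K_0,K_1,\dots$, each contained in the interior of the next, such that $K$ lies in the interior of $K_{-1}$ and $u_0$ is defined near $K_0$. Given $\epsilon>0$ and an integer $l$, Theorem \ref{runge} and (B) provide solutions $u_j$ near $K_j$ with
$$\|u_{j+1}-u_j\|_{C^{l+j}(K_{j-1})}<2^{-j-1}\epsilon .$$
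They converge in $C^\infty_{\rm loc}(X)$ to a function $u$ with $\omega_u\geq0$ and $\omega_u^n=\mu$. Hence $\omega_u>0$. Also $u$ is within $\epsilon$ of $u_0$ in $C^l(K_{-1})$.
\par
For existence, take $K$ to be a smooth fibre, and let $y$ be coordinates on $Y$ centred at its image. A large multiple of $|y|^2$ is a subsolution over a small closed ball, and (A) gives a solution $u_0$ near $K$.
\end{proof}

We can now deduce Theorem \ref{main}. By assumption $\rho=\Ric(\mu)$ for a volume form $\mu$, and a K\"ahler metric has Ricci form $\rho$ as soon as its volume form is $e^\gamma\mu$ with $\gamma$ pluriharmonic. The case $m=0$ is \cite{Yau2}, and the case $m\geq2$ follows from Theorem \ref{volume}. If $m=n=1$, then $\omega_u=\mu$ is a Poisson equation on an open Riemann surface, which is always solvable.
\par
Let $m=1$ and $n\geq2$. Every sufficiently small coordinate disc in $Y$ carries a stage, even when its centre is a critical value. Indeed, let $\zeta$ be a function on the disc, with values in $[0,1]$, equal to $0$ near the centre and to $1$ near the boundary. The form $\omega+dd^c(\zeta\sigma)$ is positive on the fibres, and it equals $\omega$ near the central fibre. So $\zeta\sigma+M|y|^2$ is admissible for large $M$. It is a subsolution for $e^\gamma\mu$ if $\gamma$ is a sufficiently negative constant, and (A) gives the stage.
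\par
Choose an exhaustion $G_0\Subset G_1\Subset\cdots$ of $Y$ by domains with Runge closures and with boundaries in $Y^\circ$, where $G_0$ is such a disc. Suppose that a stage $(G_j,\gamma_j,u_j)$ has been found. Enlarge it by stages on small disjoint discs around the finitely many critical values in $G_{j+1}\setminus\bar G_j$. Theorem \ref{curve} then gives a stage $(G_{j+1},\gamma_{j+1},u_{j+1})$. By (B) and the interior estimates for harmonic functions, we can arrange that $\gamma_{j+1}-\gamma_j$ and $u_{j+1}-u_j$ have $C^j$ norm less than $2^{-j}$ over $\bar G_{j-1}$, for $j\geq1$. In the limit we obtain a harmonic function $\gamma$ on $Y$ and $u\in C^\infty(X)$ with $\omega_u\geq0$ and $\omega_u^n=e^\gamma\mu$. So $\omega_u$ is a K\"ahler metric with Ricci form $\rho$.\hfill$\Box$

\end{document}
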